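# Optimal Bounds for Single Vector and Small Block Krylov Low-Rank Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized Krylov methods can compute a near-optimal rank-$k$ approximation from a starting block of size $b<k$, at a cost that depends on gaps between singular values. We determine this cost up to a constant factor for every block size $1\le b\le k$. Let $m=\lceil k/b\rceil$, and let $g$ be the smallest relative gap between top singular values that are $b$ positions apart. We prove that
$$O\left(m+\frac{m}{\sqrt\varepsilon}\log\Big(1+\sqrt{\tfrac{\varepsilon}{mg}}\Big)+\frac{\log n}{\sqrt\varepsilon}\right)$$
iterations give a $(1+\varepsilon)$-approximation, and that this many are necessary in the spectral norm. For $b=1$ this improves the main theorem of Meyer, Musco, and Musco. For larger $b$ it removes the condition number and the first-order gap from the bound of Chen, Epperly, Meyer, Musco, and Rao, as they conjectured. We also give matching spectral norm bounds for each individual choice of the leading singular values.

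## 1 Introduction

Krylov subspace methods are the standard way to approximate the leading singular vectors of a large matrix $A\in\mathbb R^{n\times d}$. We study the following version in exact arithmetic. The single vector method is the case $b=1$.

> **Algorithm 1: Block Krylov Method for Low-Rank Approximation**
>
> **input:** Matrix $A$, target rank $k$, block size $b$, iteration count $t$.
> 1. Draw $X\in\mathbb R^{n\times b}$ with i.i.d. $\mathcal N(0,1)$ entries.
> 2. Compute an orthonormal basis $Z$ of $\mathcal K_t=\operatorname{span}[X,(AA^\top)X,\dots,(AA^\top)^tX]$.
> 3. Return $Q=ZY$, where $Y$ holds the top $k$ eigenvectors of $Z^\top AA^\top Z$ (all of them if $\dim\mathcal K_t<k$).

The algorithm uses $O(bt)$ matrix-vector products. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $A$, and let $A_k$ be its best rank-$k$ approximation. We want the columns $q_1,\dots,q_k$ of $Q$ to satisfy
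$$\|A-QQ^\top A\|_\xi\le(1+\varepsilon)\|A-A_k\|_\xi\qquad\text{and}\qquad |q_i^\top AA^\top q_i-\sigma_i^2|\le\varepsilon\sigma_{k+1}^2,\tag{1}$$
where $\|\cdot\|_\xi$ stands for both the spectral and the Frobenius norm. Throughout, $1\le b\le k<n$ and $\sigma_k>0$.

### 1.1 Small block methods and gap-dependent bounds

For $b=k$, Musco and Musco [MM15] obtain (1) in $O(\varepsilon^{-1/2}\log(n/\varepsilon))$ iterations on every input. A smaller block cannot do this, since $\mathcal K_t$ sees at most $b$ directions of any eigenspace. The natural measure of this obstruction is the $b$-th order gap
$$g_b=\min_{1\le i\le k-b}\frac{\sigma_i-\sigma_{i+b}}{\sigma_i},$$
with $g_k=1$ by convention.

The table lists the known numbers of matrix-vector products for $b<k$. It omits constants and an additive term $b\,\varepsilon^{-1/2}\log(n/\varepsilon\delta)$, where $\delta$ is the failure probability.

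| Source | Block size | Matrix-vector products |
|---|---|---|
| [MMM24], main theorem | $1$ | $\frac{k}{\sqrt\varepsilon}\log\frac1{g_1}$ |
| [MMM24], small blocks | any | $\frac{b(k-b)}{\sqrt\varepsilon}\log\frac1{g_b}$ |
| [CEMMR26] | any | $\frac{k}{\sqrt\varepsilon}\log\frac{\kappa}{g_1}$ |
| This paper (optimal) | any | $k+\frac{k}{\sqrt\varepsilon}\log\big(1+\sqrt{\frac{\varepsilon b}{k g_b}}\big)$ |

In the third row, $\kappa$ is a condition number, and both $\kappa$ and $g_1$ refer to the top $b\lceil k/b\rceil$ singular values. That bound is linear in $k$, but it is infinite as soon as one of these values is repeated. The bound in the second row tolerates repeated values, but it can be quadratic in $k$. Chen et al. [CEMMR26] conjecture that $\kappa$ can be removed and that $g_1$ can be replaced by $g_b$ (see also [Sha25]).

### 1.2 Main contribution: the optimal bound for every block size

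Put $m=\lceil k/b\rceil$ and $g=g_b$, and define
$$\Phi(\varepsilon)=m+\frac{m}{\sqrt\varepsilon}\log\Big(1+\sqrt{\frac{\varepsilon}{mg}}\Big).$$
The letters $C$ and $c$ denote positive absolute constants.

**Theorem 1.** *Let $g_b>0$ and $\varepsilon,\delta\in(0,1)$. If*
$$t\ge C\Big(\Phi(\varepsilon)+\frac{\log(n/\delta)}{\sqrt\varepsilon}\Big),$$
*then the output of Algorithm 1 satisfies (1) with probability at least $1-\delta$.*

**Theorem 2.** *Let $1\le b\le k$, $\varepsilon\in(0,\frac12)$ and $g\in(0,1)$, with $g=1$ if $b=k$. For every $n\ge(Ck\log(2/g)/\varepsilon)^C$ there is an $n\times n$ matrix $A$ with $g_b=g$ and the following property. If*
$$t\le c\Big(\Phi(\varepsilon)+\frac{\log n}{\sqrt\varepsilon}\Big),$$
*then with probability at least $0.9$, every $Q$ with orthonormal columns in $\mathcal K_t$ has $\|A-QQ^\top A\|_2>(1+\varepsilon)\|A-A_k\|_2$.*

Theorem 1 proves both conjectured improvements to the iteration count of [CEMMR26]. It is also stronger than the conjectured bound, even for a single vector. Since $\Phi\le m+\sqrt{m/g}$, the single vector method needs only
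$$O\Big(k+\sqrt{k/g_1}+\frac{\log(n/\delta)}{\sqrt\varepsilon}\Big)$$
iterations, a bound in which $k$ and $1/\sqrt\varepsilon$ are not multiplied.

For example, suppose the top $k$ singular values decay like $i^{-\alpha}$ for a fixed $\alpha>0$, and the tail is arbitrary. Then $O(k+\varepsilon^{-1/2}\log(n/\delta))$ iterations suffice. The main theorem of [MMM24] gives $O(\varepsilon^{-1/2}(k\log k+\log(n/\varepsilon\delta)))$.

**Remark.** Theorem 2 concerns the spectral norm and outputs taken from $\mathcal K_t$. For the Frobenius norm alone, a better dependence on $\varepsilon$ is known [BCW22, MMM24], and we make no optimality claim there.

### 1.3 Results and Paper Organization

Section 3 proves Theorem 1. The later sections contain the following results.

**Spectrum adaptive bounds, Section 4.** The same improvements hold for the bounds that depend on the gap between $\sigma_k$ and a later singular value $\sigma_{\ell+1}$.

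**Matching bounds for each spectrum, Section 5.** We define an explicit quantity $T$ from $\sigma_1,\dots,\sigma_{k+1}$. Up to constant factors in $t$ and $\varepsilon$, it is the number of iterations needed in the spectral norm for the worst tail. Theorem 2 follows as a special case.

### 1.4 Related Work

The closest works are [MMM24] and [CEMMR26]. Both regard the first few Krylov blocks as one large starting block and then apply the analysis of [MM15]. The former controls this block by Lagrange interpolation, following Saad [Saa80]. The latter bounds the smallest singular value of a square random block Krylov matrix.

Shao [Sha25] uses matrix polynomials to get a structural bound in terms of a $b$-th order gap, with two random factors whose size is left as a conjecture. Our argument avoids the square Krylov matrix, and it does not settle that conjecture. Lower bounds for general matrix-vector algorithms appear in [SER18, BN23, Z+26]. They do not address the dependence on $g_b$.

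Several of our tools are classical or borrowed:

- Lemma 4 is the Blaschke–Potapov construction from tangential interpolation [Pot55, BGR90].
- Lemma 6 is the Faber transform for an interval.
- Potential theory has long been used to study the Lanczos method; see [Kui00].
- The use of two spectral thresholds in Section 3.3 follows [MM15], and the first bound in (6) is a form of an inequality of Gu [Gu15].
- Hard instances with a tail of highly repeated eigenvalues appear in [BN23].

The main new ingredients are the interpolation bound in Theorem 3 and its converse in Section 5.

## 2 Notation

Let $M=AA^\top$, with eigenvalues $\lambda_i=\sigma_i^2$ for $i\in[n]=\{1,\dots,n\}$. By rotational invariance of $X$, we may assume $M=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Write $x_j^\top$ for the $j$-th row of $X$. Then
$$\mathcal K_t=\big\{(x_j^\top p(\lambda_j))_{j\in[n]}\;:\;p\text{ is an }\mathbb R^b\text{-valued polynomial of degree at most }t\big\}.$$
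The Ritz values $\mu_1\ge\mu_2\ge\cdots$ are the eigenvalues of $Z^\top MZ$. Thus $\mu_i=q_i^\top Mq_i$, and $\mu_i\le\lambda_i$ by interlacing. Unmarked norms are Euclidean or spectral, $e_i$ is a standard basis vector, and $\delta_{ij}$ is the Kronecker symbol.

A scalar, vector or matrix function is *admissible* if it is rational with real coefficients and has no pole in the closed unit disk. We write $\|f\|_\infty$ for its maximum norm on the disk, which is attained on the unit circle.

For $a\in(0,1)$, let $\beta_a(z)=(z-a)/(1-az)$. This function is admissible and has modulus one on the circle. For $z\in(0,1)$, the quantity $|\beta_a(z)|$ is symmetric in $a$ and $z$, and it increases as $a$ moves away from $z$ in either direction.

## 3 Proof of Theorem 1

### 3.1 Moving the problem to the unit disk

We look for vectors in $\mathcal K_t$ that are close to $e_1,\dots,e_k$. To approximate $e_i$, we need a vector polynomial $p$ that is small on an interval $[0,\tau]$ containing the tail and has $x_j^\top p(\lambda_j)\approx\delta_{ij}$ at the large eigenvalues. The map
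$$\Lambda(z)=\tau\,\frac{(1+z)^2}{4z}$$
sends the unit circle onto $[0,\tau]$. It turns our task into interpolation by bounded functions on the disk.

**Definition 1 (Crowding).** Fix $\tau>0$ and $I\subseteq\{j:\lambda_j>\tau\}$. For $j\in I$, define $\phi_j>0$ by $\cosh\phi_j=\sigma_j/\sqrt\tau$, and set
$$z_j=e^{-2\phi_j},\qquad u_j=\tanh\phi_j=\sqrt{1-\tau/\lambda_j}.$$
Then $\Lambda(z_j)=\lambda_j$. For $i,j\in I$, let
$$\rho_{ij}=|\beta_{z_i}(z_j)|=\frac{|u_i-u_j|}{u_i+u_j},\qquad h_{ij}=\log\frac1{\rho_{ij}}\in(0,\infty].$$
Given $i$, sort the values $h_{ij}$, $j\in I\setminus\{i\}$, as $h_{(1)}\ge h_{(2)}\ge\cdots$. The *crowding* at $i$ is
$$W_i=h_{(b)}+h_{(2b)}+h_{(3b)}+\cdots,$$
where the sum stops when the list ends.

The crowding charges for only every $b$-th neighbor of $\lambda_i$. This is possible because one interpolation condition costs one zero of a $b\times b$ determinant, and the loss is shared among $b$ singular values.

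### 3.2 Main Technical Analysis

**Theorem 3.** *In the setting of Definition 1, let $i\in I$ have $W_i<\infty$. With probability at least $1-\delta$, there is an admissible vector function $f$ with*
$$x_j^\top f(z_j)=\delta_{ij}\quad(j\in I),\qquad \|f\|_\infty\le 10\,n^4\delta^{-3}e^{9W_i}.$$

We begin with two deterministic lemmas. All choices in their proofs are made by fixed measurable rules.

**Lemma 4.** *For every $E\subseteq I$ there is an admissible $b\times b$ function $\Theta$, depending on $X$ only through $(x_l)_{l\in E}$, such that*
$$\|\Theta\|_\infty\le1,\qquad x_l^\top\Theta(z_l)=0\quad(l\in E),\qquad\det\Theta=\prod_{l\in E}\beta_{z_l}.$$

*Proof.* Start from the identity matrix and add the indices one at a time. To add $l$, choose a unit vector $y$ whose span contains $\Theta(z_l)^\top x_l$. Multiply $\Theta$ on the right by $\mathrm{Id}-yy^\top+\beta_{z_l}(z)yy^\top$. This factor is unitary on the circle and has determinant $\beta_{z_l}$. It enforces the new condition and preserves the earlier ones. ∎

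From now on let $s=\lceil b/2\rceil$.

**Lemma 5.** *Let $j\in\Gamma\subseteq F\subseteq I$ with $|\Gamma|\le s$. There is an admissible vector function $f_j$, depending on $X$ only through $(x_l)_{l\in F\setminus\{j\}}$, such that*
$$\|f_j\|_\infty\le1,\qquad x_l^\top f_j(z_l)=0\quad(l\in F\setminus\{j\}),\qquad\|f_j(z_j)\|\ge\prod_{l\in F\setminus\Gamma}\rho_{jl}^{1/s}.$$

*Proof.* Take $\Theta$ from Lemma 4 with $E=F\setminus\Gamma$. Let $\varsigma$ be the $s$-th largest singular value of $\Theta(z_j)$. All singular values are at most one and $b-s+1\ge s$, so
$$\prod_{l\in F\setminus\Gamma}\rho_{jl}=|\det\Theta(z_j)|\le\varsigma^{\,b-s+1}\le\varsigma^{\,s}.$$
There are at most $s-1$ linear conditions $x_l^\top\Theta(z_l)y=0$ with $l\in\Gamma\setminus\{j\}$. Hence some unit vector $y$ in the span of the top $s$ right singular vectors of $\Theta(z_j)$ satisfies all of them. Take $f_j=\Theta y$. ∎

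Lemma 5 handles about $b/2$ nearby points at no cost. To handle $b$ of them, we construct a matrix function that meets all the distant conditions and equals a multiple of the identity at $z_i$. The functions $f_j$ serve as corrections. They may be very small at their own points, so we introduce a scalar function $B$ that is at least as small there.

*Proof of Theorem 3.* Write $W=W_i$. Let $N$ consist of $b-1$ indices in $I\setminus\{i\}$ with the largest values of $h_{ij}$, or all indices if there are fewer. Let $F=I\setminus(N\cup\{i\})$. Every $j\in F$ has $h_{ij}\le h_{(b)}\le W$, and in particular $z_j\ne z_i$.

**Step 1: a scalar weight.** On each side of $z_i$, order the indices of $F$ by distance from $z_i$. Cut each list into consecutive groups of size $s$, allowing the last group to be smaller. For a group $\Gamma$, let $a_\Gamma$ and $a'_\Gamma$ be its smallest and largest points, and define
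$$B=\prod_\Gamma\beta_{a_\Gamma}\beta_{a'_\Gamma}.$$

The $l$-th group on a given side is preceded by the $b-1$ indices of $N$ and by $(l-1)s$ indices on that side. Each of its members therefore has
$$h_{ij}\le h_{(b+(l-1)s)}\le h_{(\lceil l/2\rceil b)}.$$
These bounds sum over $l$ to at most $2W$. There are two sides and two factors per group, so
$$|B(z_i)|\ge e^{-8W}.\tag{2}$$

For $j\in F$, take $f_j$ from Lemma 5, with $\Gamma$ the group containing $j$. Any other group $\Gamma'$ lies weakly on one side of $z_j$, so its nearest point to $z_j$ is an endpoint. Since $|\Gamma'|\le s$,
$$\prod_{l\in\Gamma'}\rho_{jl}^{1/s}\ge|\beta_{a_{\Gamma'}}(z_j)\,\beta_{a'_{\Gamma'}}(z_j)|.$$
Multiplying over $\Gamma'\neq\Gamma$ gives
$$\|f_j(z_j)\|\ge|B(z_j)|.\tag{3}$$

**Step 2: the distant conditions.** Let $F'=\{j\in F:B(z_j)\ne0\}$. For $j\in F'$, put $\zeta_j=x_j^\top f_j(z_j)/\|f_j(z_j)\|$. This is a standard Gaussian, because $f_j$ is independent of $x_j$. Define
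$$H(z)=B(z)\,\mathrm{Id}-\beta_{z_i}(z)\sum_{j\in F'}\frac{B(z_j)}{\beta_{z_i}(z_j)}\cdot\frac{f_j(z)\,x_j^\top}{x_j^\top f_j(z_j)}.$$

For $l\in F$, only the term $j=l$ of the sum can contribute to $x_l^\top H(z_l)$, and it cancels $B(z_l)x_l^\top$. So $x_l^\top H(z_l)=0$ for all $l\in F$. Also $H(z_i)=B(z_i)\,\mathrm{Id}$. By (3) and $|\beta_{z_i}(z_j)|\ge e^{-W}$,
$$\|H\|_\infty\le1+e^{W}\sum_{j\in F'}\frac{\|x_j\|}{|\zeta_j|}.$$

**Step 3: the nearby conditions.** Since $|N|\le b-1$, there is a unit vector $y\in\mathbb R^b$ with $x_l^\top H(z_l)y=0$ for all $l\in N$. Neither $H$ nor $y$ depends on $x_i$, so $\zeta_i=x_i^\top y$ is a standard Gaussian. The function
$$f=\frac{Hy}{B(z_i)\,\zeta_i}$$
satisfies all the interpolation conditions.

A standard Gaussian has $\Pr[|\zeta|\le a]\le a$. By a union bound, with probability at least $1-\delta/2$, all the $|\zeta_j|$, including $|\zeta_i|$, are at least $\delta/2n$. By Markov's inequality, $\sum_j\|x_j\|\le2n^{3/2}/\delta$ with probability at least $1-\delta/2$. On both events, (2) gives
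$$\|f\|_\infty\le e^{9W}\Big(1+\frac{4n^{5/2}}{\delta^2}\Big)\frac{2n}{\delta}\le10\,n^4\delta^{-3}e^{9W}.\qquad∎$$

Next we return from the disk to polynomials.

**Lemma 6.** *For every admissible vector function $f$ and every $t\ge0$, there is a real vector polynomial $p$ of degree at most $t$ such that both*
$$\|p(\lambda)\|\quad(0\le\lambda\le\tau)\qquad\text{and}\qquad\|p(\Lambda(z))-z^{-t}f(z)\|\quad(0<|z|\le1)$$
*are at most $3\sqrt{t+1}\,\|f\|_\infty$.*

*Proof.* Write $f(z)=\sum_{l\ge0}a_lz^l$. With $T_l$ the Chebyshev polynomials, set
$$p(\lambda)=a_t+2\sum_{l<t}a_l\,T_{t-l}(2\lambda/\tau-1).$$
By Cauchy–Schwarz and Parseval, $\|p(\lambda)\|\le2\sqrt{t+1}\,\|f\|_\infty$ on $[0,\tau]$.

We have $p(\Lambda(z))=a_t+\sum_{l<t}a_l(z^{t-l}+z^{l-t})$. Hence $p(\Lambda(z))-z^{-t}f(z)$ has no pole at $0$. On the circle its norm is at most $(2\sqrt{t+1}+1)\|f\|_\infty$, and the maximum principle extends this bound to the disk. ∎

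**Lemma 7.** *Let $\varepsilon,\eta,\delta\in(0,1)$. In the setting of Definition 1, let $i\in I$ have $\lambda_i\ge(1+\varepsilon)\tau$, and put $J=I\cup\{j:\lambda_j\le\tau\}$. If*
$$t\ge\frac{C}{\phi_i}\Big(W_i+\log\frac{n}{\varepsilon\eta\delta}\Big),$$
*then with probability at least $1-\delta$ there is $v_i\in\mathcal K_t$ such that the restriction of $v_i-e_i$ to the coordinates in $J$ has norm at most $\eta\sqrt{\tau/\lambda_i}$.*

*Proof.* Take $f$ from Theorem 3, with failure probability $\delta/2$, and apply Lemma 6 to $z_i^tf$. Let $v_i=(x_j^\top p(\lambda_j))_j$. For $j\in I$ we have $x_j^\top z_j^{-t}z_i^tf(z_j)=\delta_{ij}$. The two bounds of Lemma 6 therefore show that the norm in question is at most
$$3\sqrt{t+1}\;e^{-2t\phi_i}\,\|f\|_\infty\|X\|_F.$$

We bound the factors in turn.

- With probability at least $1-\delta/2$, we have $\|X\|_F^2\le2n^2/\delta$.
- Since $t\ge1$, we have $e^{-t\phi_i}\le1/\cosh\phi_i=\sqrt{\tau/\lambda_i}$.
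- Since $\sinh\phi_i\ge\sqrt\varepsilon$, we have $\phi_i\ge\sqrt\varepsilon/2$. Hence $t+1\le2\varepsilon^{-1/2}e^{t\phi_i}$.

The norm is thus at most $\sqrt{\tau/\lambda_i}\,(n/\varepsilon\delta)^{O(1)}e^{9W_i-t\phi_i/2}$, and the hypothesis on $t$ finishes the proof. ∎

The gap $g_b$ is used only to bound the crowding.

**Lemma 8.** *Let $I\subseteq[k]$, and let $i\in I$ have $\lambda_i\ge(1+\varepsilon)\tau$ with $\varepsilon\in(0,1)$. Then $\phi_i\ge\sqrt\varepsilon/2$ and $W_i/\phi_i\le8\,\Phi(\varepsilon)$.*

*Proof.* The bound on $\phi=\phi_i$ was shown above. For $j\in I$ with $\lambda_j\neq\lambda_i$, let $d=|\log(\lambda_i/\lambda_j)|$ and $\Delta=|u_i^2-u_j^2|$. Then
$$\Delta=\tau\Big|\frac1{\lambda_i}-\frac1{\lambda_j}\Big|\ge\frac{1-e^{-d}}{\cosh^2\phi}\ge\frac{1}{(1+1/d)\cosh^2\phi}.$$
Using $u_j\le u_i+\sqrt\Delta$ and $\sinh\phi\le\phi e^\phi$, we get
$$e^{h_{ij}/2}=\frac{u_i+u_j}{\sqrt\Delta}\le1+2\sinh\phi\,\Big(1+\frac1{\sqrt d}\Big)\le e^{3\phi}\Big(1+\frac{2\phi}{\sqrt d}\Big).$$
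For $a>0$, the function $\log(1+a\phi)/\phi$ decreases in $\phi$. Therefore
$$\frac{h_{ij}}{\phi}\le6+\frac4{\sqrt\varepsilon}\log\big(1+\sqrt{\varepsilon/d}\big).\tag{4}$$

The definition of $g$ gives $\log\lambda_j-\log\lambda_{j+b}\ge2g$ for $j\le k-b$. So the values $\log\lambda_j$ at any $lb+1$ indices in $[k]$ span a range of at least $2lg$. It follows that at most $lb-1$ indices $j\ne i$ have $d<lg$. Hence $h_{(lb)}$ obeys (4) with $d=lg$.

Summing over $l\le m$, and using concavity together with $\sum_{l\le m}l^{-1/2}\le2\sqrt m$, we obtain
$$\frac{W_i}{\phi}\le6m+\frac{4m}{\sqrt\varepsilon}\log\Big(1+2\sqrt{\frac{\varepsilon}{mg}}\Big)\le8\,\Phi(\varepsilon).\qquad∎$$

### 3.3 Proof of Theorem 1

It remains to pass from approximate eigenvectors to the guarantees (1).

**Lemma 9.** *Let $V\in\mathbb R^{n\times r}$ have columns in $\mathcal K_t$, and let $0\le w\le n-r$. Suppose that $V-[e_1,\dots,e_r]$ has spectral norm at most $\alpha\le\frac12$ after rows $r+1,\dots,r+w$ are deleted. Then $\dim\mathcal K_t\ge r$, and $\mu_i\ge(1-4\alpha^2)\lambda_{i+w}$ for all $i\le r$.*

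*Proof.* If $y=Va$, then $\|y\|\ge\|a\|/2$, so $V$ has rank $r$. The entries of $y$ beyond position $r+w$ have norm at most $\alpha\|a\|\le2\alpha\|y\|$.

The vectors $y=Va$ that vanish in positions $i+w+1,\dots,r+w$ form a subspace of dimension at least $i$. On this subspace, $y^\top My\ge\lambda_{i+w}(1-4\alpha^2)\|y\|^2$. The Courant–Fischer theorem gives the claim. ∎

We will use one special case repeatedly. Suppose $I=\{j:\lambda_j>\tau\}$, so that $J=[n]$ in Lemma 7. Suppose that lemma supplies $v_1,\dots,v_i$ for some $i\le k$, with $4k\eta^2\le1$. Lemma 9 with $r=i$, $w=0$ and $\alpha=\eta\sqrt{k\tau/\lambda_i}$ then gives
$$\lambda_i-\mu_i\le4k\eta^2\tau.\tag{5}$$

We also need two error formulas. If $Q$ has at least $r$ columns in the first, and $k$ columns in the second, then
$$\|A-QQ^\top A\|_2^2\le\lambda_{r+1}+\sum_{i\le r}(\lambda_i-\mu_i),\qquad\|A-QQ^\top A\|_F^2=\|A-A_k\|_F^2+\sum_{i\le k}(\lambda_i-\mu_i).\tag{6}$$
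The second is the Pythagorean theorem. For the first, take any unit vector $y$ orthogonal to the columns of $Q$. Ky Fan's maximum principle gives $y^\top My+\sum_{i\le r}\mu_i\le\sum_{i\le r+1}\lambda_i$.

*Proof of Theorem 1.* It suffices to prove the theorem with $\log(n/\varepsilon\delta)$ in place of $\log(n/\delta)$. Indeed, the two are comparable when $\varepsilon\ge n^{-2}$. When $\varepsilon<n^{-2}$, the stated bound forces $t\ge n$, and further iterations do not change $\mathcal K_t$.

Let $\varepsilon_0=\varepsilon/4$ and $\eta^2=\varepsilon_0/8k^2$. We apply Lemma 7 at most $2k$ times, with accuracy $\varepsilon_0$ and failure probability $\delta/2k$. By Lemma 8 and $\Phi(\varepsilon_0)\le2\Phi(\varepsilon)$, our $t$ is large enough for each application.

Assume first that $\lambda_{k+1}>0$, and scale so that $\lambda_{k+1}=1$. Let $r\le k$ be the number of eigenvalues that are at least $1+\varepsilon_0$.

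**First threshold.** Take $\tau=1$ and $I=\{j:\lambda_j>1\}$. By (5),
$$\lambda_i-\mu_i\le\varepsilon_0/k\qquad(i\le r).\tag{7}$$

**Second threshold.** Take $\tau=1/(1+\varepsilon_0)$ and $I=[k]$. Let $w\ge1$ be the number of indices $j>k$ with $\lambda_j>\tau$. Apply Lemma 9 to $[v_1,\dots,v_k]$ with $\alpha=\eta\sqrt k$. It shows that $Q$ has $k$ columns. Since $\lambda_{i+w}\le2$ for $i>r$, it also gives
$$\lambda_i-\mu_i\le\lambda_i-\lambda_{i+w}+\varepsilon_0/k\qquad(r<i\le k).\tag{8}$$

**The three guarantees.** The eigenvalues $\lambda_{r+1},\dots,\lambda_{k+w}$ lie in $[\tau,1+\varepsilon_0]$, an interval of length at most $2\varepsilon_0$. So (7) and (8) give $0\le\lambda_i-\mu_i\le3\varepsilon_0\le\varepsilon$ for all $i\le k$. This is the second part of (1).

By (6) and (7), $\|A-QQ^\top A\|_2^2\le1+2\varepsilon_0$. This is the spectral norm bound.

For the Frobenius norm, note that
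$$\sum_{i=r+1}^k(\lambda_i-\lambda_{i+w})=\sum_{j=1}^w(\lambda_{r+j}-\lambda_{k+j})\le2\varepsilon_0w.$$
Hence $\sum_{i\le k}(\lambda_i-\mu_i)\le3\varepsilon_0w$. Since $\|A-A_k\|_F^2\ge w\tau\ge4w/5$, this sum is at most $\varepsilon\|A-A_k\|_F^2$, and (6) applies.

**The case $\lambda_{k+1}=0$.** For each $0<\tau\le\lambda_k/2$, inequality (5) shows that with probability at least $1-\delta$ we have $\lambda_i-\mu_i\le\tau$ for all $i\le k$. The number of iterations does not depend on $\tau$, and these events decrease as $\tau\to0$. So with probability at least $1-\delta$ we have $\mu_i=\lambda_i$ for all $i\le k$, and (1) follows from (6). ∎

## 4 Faster Convergence with Spectral Decay

The same lemmas sharpen the spectrum adaptive bounds of [MMM24] and [CEMMR26].

**Theorem 10.** *Let $k\le\ell<n$, and suppose $\gamma=(\sigma_k-\sigma_{\ell+1})/\sigma_k\in(0,1)$. Define $\Phi_\ell$ like $\Phi$, with $\ell$ in place of $k$ in both $m$ and $g_b$, and suppose this gap is positive. For $\varepsilon,\delta\in(0,1)$, Algorithm 1 achieves (1) with probability at least $1-\delta$ whenever*
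$$t\ge C\Big(\Phi_\ell(\gamma)+\frac{1}{\sqrt\gamma}\log\frac n{\varepsilon\delta}\Big).$$

*Proof.* Take $\tau=\lambda_{\ell+1}$ and $I=\{j:\lambda_j>\tau\}\subseteq[\ell]$. Every $i\le k$ has $\lambda_i\ge(1+\gamma)\tau$. Apply Lemmas 7 and 8 with accuracy $\gamma$, with $\eta^2=\varepsilon/4k^2$, and with failure probability $\delta/k$. The resulting $\log(1/\gamma)$ term is removed as in the proof of Theorem 1.

By (5), $\lambda_i-\mu_i\le\varepsilon\lambda_{k+1}/k$ for all $i\le k$. Now (6) with $r=k$ gives (1). ∎

## 5 Matching Lower Bounds

### 5.1 The iteration count for a given spectrum

Fix $\varepsilon\in(0,1)$ and $\sigma_1\ge\dots\ge\sigma_{k+1}>0$. Apply Definition 1 with
$$\tau=\sigma_{k+1}^2,\qquad I=\{j:\sigma_j>(1+\varepsilon)\sigma_{k+1}\}.$$
Assume that $I$ is nonempty, since otherwise every $Q$ meets the spectral norm guarantee. Define
$$T=\max_{i\in I}\frac{W_i+\log n}{\phi_i}.$$

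**Theorem 11.**

**(a)** *Let $n\ge1/\varepsilon$, and let $A$ be any matrix with $n$ rows and these leading singular values. If $t\ge CT$, then with probability at least $1-1/n$,*
$$\|A-QQ^\top A\|_2\le(1+\varepsilon)^3\sigma_{k+1}.$$

**(b)** *Let $n\ge(Ck/\varepsilon)^C$ and $T\le n^{1/4}$. There is an $n\times n$ matrix $A$ with these leading singular values and the following property. If $t\le T/40$, then with probability at least $0.9$, every $Q$ with orthonormal columns in $\mathcal K_t$ has*
$$\|A-QQ^\top A\|_2>(1+\varepsilon/2)\,\sigma_{k+1}.$$

Whenever the $W_i$ are finite, the conditions in (b) hold for all large $n$. In both proofs we scale so that $\sigma_{k+1}=1$.

*Proof of (a).* Use the higher threshold $\tau'=(1+\varepsilon)^2$ with the same set $I=\{j:\lambda_j>\tau'\}$. Mark the resulting quantities with primes.

For $\lambda_j<\lambda_i$, the ratio
$$\frac{u_j^2}{u_i^2}=\frac{\lambda_i(\lambda_j-\tau)}{\lambda_j(\lambda_i-\tau)}$$
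decreases as $\tau$ increases. Hence $h'_{ij}\le h_{ij}$ for all pairs, and $W'_i\le W_i$.

Let $r$ be the number of singular values that are at least $(1+\varepsilon)^2$. For $i\le r$ we have $\lambda_i\ge(1+\varepsilon)\tau'$ and
$$\cosh\phi_i'=\frac{\cosh\phi_i}{1+\varepsilon}\ge\sqrt{\cosh\phi_i}\ge\cosh(\phi_i/2),$$
so $\phi'_i\ge\phi_i/2$. Thus $t\ge CT$ suffices for Lemma 7 at each $i\le r$, with $\eta^2=\varepsilon/4k^2$ and failure probability $1/nk$. By (5) and (6),
$$\|A-QQ^\top A\|_2^2\le(1+\varepsilon)^4+\varepsilon\tau'\le(1+\varepsilon)^6.\qquad∎$$

*Proof of (b).* Let $D=\lfloor n^{1/4}/4\rfloor$ and $R=\lfloor\sqrt n\rfloor$, and note that $t\le D$. Take $A$ diagonal and nonnegative. The eigenvalues of $M$ after the first $k$ are the nodes $l/2D^2$ for $0\le l\le2D^2$, each repeated $R$ times, padded with zeros.

Markov's polynomial inequality states that $\max_{[0,1]}|p'|\le2t^2\max_{[0,1]}|p|$ for $p$ of degree at most $t$. Every point of $[0,1]$ is within $1/4D^2$ of a node. So every real vector polynomial of degree at most $t$ satisfies
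$$\max_{[0,1]}\|p\|\le2\max_{\text{nodes }\nu}\|p(\nu)\|.\tag{9}$$

Fix $i\in I$ attaining the maximum in $T$, and let $K=50k^{3/2}$. With probability at least $0.9$, the following three events hold together.

1. For each node, the corresponding $R\times b$ block of $X$ has smallest singular value at least $\sqrt R/2$. This follows from a union bound and the estimate $\Pr[\sigma_{\min}<\sqrt R-\sqrt b-a]\le e^{-a^2/2}$ [DS01].
2. We have $\sum_{j\le k}\|x_j\|\le K$. This follows from Markov's inequality.
3. If $|I|>b$, let $N'\subseteq I\setminus\{i\}$ consist of $b$ indices with the largest $h_{ij}$. Then the matrix $X_{N'}$ formed by these rows has $\|X_{N'}^{-1}\|\le K$. Indeed, each column norm of the inverse is distributed as $1/|\zeta|$ for a standard Gaussian $\zeta$, so a union bound applies.

Assume these events, and suppose some $Q$ has error at most $1+\varepsilon/2$. We show that $t\ge T/38$.

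**Dual functions.** A unit vector $y$ supported on $I$ equals $Ay'$ with $\|y'\|\le1/(1+\varepsilon)$. Hence $\|y-QQ^\top y\|\le1-\varepsilon/4$, and so $\|Q^\top y\|^2\ge\varepsilon/4$. The rows of $Q$ indexed by $I$ are therefore linearly independent, with smallest singular value at least $\sqrt\varepsilon/2$.

It follows that for each $j\in I$, some vector in $\mathcal K_t$ agrees with $e_j$ on $I$ and has norm at most $2/\sqrt\varepsilon$. Let $p_j$ be a vector polynomial representing it, and put $f_j(z)=z^tp_j(\Lambda(z))$. This is a polynomial in $z$. By event 1 and (9),
$$\|f_j\|_\infty\le L:=\frac8{\sqrt{R\varepsilon}},\qquad x_l^\top f_j(z_l)=z_j^t\,\delta_{jl}\quad(j,l\in I).\tag{10}$$
Our assumption on $n$ ensures that $2K^3L\le n^{-1/8}$.

**The dimension.** By (10), $z_i^t\le KL\le n^{-1/8}$. That is,
$$\log n\le16\,t\phi_i.\tag{11}$$
If $|I|\le b$, then $W_i=0$ and we are done. So assume $|I|>b$.

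**The nearest $b$ neighbors.** The Schwarz lemma gives $\|f_i(z_l)-f_i(z_i)\|\le2L\rho_{il}$. For $l\in N'$ we have $x_l^\top f_i(z_l)=0$, and so
$$|x_l^\top f_i(z_i)|\le2L\|x_l\|e^{-h_{(b)}}.$$
Events 2 and 3 give $\|f_i(z_i)\|\le2K^2Le^{-h_{(b)}}$. Therefore $z_i^t=x_i^\top f_i(z_i)\le2K^3Le^{-h_{(b)}}\le e^{-h_{(b)}}$. That is,
$$h_{(b)}\le2t\phi_i.\tag{12}$$

**The remaining neighbors.** Let $F$ be as in the proof of Theorem 3, and define
$$H(z)=z^t\,\mathrm{Id}-\beta_{z_i}(z)\sum_{j\in F}\frac{f_j(z)\,x_j^\top}{\beta_{z_i}(z_j)}.$$
By (10), $x_l^\top H(z_l)=0$ for all $l\in F$. Also $H(z_i)=z_i^t\,\mathrm{Id}$ and $\|H\|_\infty\le1+KLe^{h_{(b)}}\le2e^{h_{(b)}}$.

If several indices of $F$ share the same point, then (10) shows that their vectors $x_l$ are linearly independent. So $\det H$ vanishes at each point to order at least its multiplicity in $F$. Applying the maximum principle to $\det H/\prod_{l\in F}\beta_{z_l}$ gives
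$$z_i^{tb}\le\|H\|_\infty^b\prod_{l\in F}\rho_{il}.$$
Taking logarithms,
$$\frac1b\sum_{l\in F}h_{il}\le2t\phi_i+h_{(b)}+\log2.\tag{13}$$

**Putting it together.** For $l\ge2$, the term $h_{(lb)}$ is at most the average of $h_{((l-1)b+1)},\dots,h_{(lb)}$. So (12) and (13) give
$$W_i\le h_{(b)}+\frac1b\sum_{l\in F}h_{il}\le6t\phi_i+\log2.$$
With (11), this yields $W_i+\log n\le38\,t\phi_i$. Thus $t\ge T/38$, which contradicts $t\le T/40$. ∎

### 5.2 Proof of Theorem 2

Let $\sigma_{k+1}=1$ and $s_l=(1+3\varepsilon)(1-g)^{-l}$ for $0\le l<m$, so that $s_0=1+3\varepsilon$. For the top $k$ singular values, take $b$ copies of each of $s_1,\dots,s_{m-1}$ and $k-(m-1)b$ copies of $s_0$. Then $g_b=g$.

Apply Theorem 11(b) with $2\varepsilon$ in place of $\varepsilon$, so that $I=[k]$. Lemma 8 gives $T\le8\Phi(\varepsilon)+2\varepsilon^{-1/2}\log n$. The hypotheses of Theorem 11(b) therefore follow from our assumption on $n$. It remains to bound $T$ from below.

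Consider the index $k$, for which $\sigma_k=s_0$. We have $\phi_k\le\sqrt{6\varepsilon}$ and $u_k\ge\sqrt\varepsilon$. If $\sigma_j=s_l$ with $l\ge1$, then
$$(u_j-u_k)^2\le u_j^2-u_k^2\le1-(1-g)^{2l}\le\min\{1,2mg\}.$$
Consequently
$$h_{kj}=\log\Big(1+\frac{2u_k}{u_j-u_k}\Big)\ge\log\Big(1+\sqrt{\frac{\varepsilon}{\min\{1,mg\}}}\Big)\ge\frac{\sqrt\varepsilon}{4m}\,\Phi(\varepsilon).$$
The last step averages the bounds obtained from the two terms of the minimum, and uses $\log(1+\sqrt\varepsilon)\ge\sqrt\varepsilon/2$.

The sum $W_k$ contains one such term for each $l=1,\dots,m-1$. If $m\ge2$, then $W_k\ge\sqrt\varepsilon\,\Phi(\varepsilon)/8$. If $m=1$, then $\Phi(\varepsilon)\le2$. In both cases
$$T\ge\frac{W_k+\log n}{\phi_k}\ge c\Big(\Phi(\varepsilon)+\frac{\log n}{\sqrt\varepsilon}\Big).\qquad∎$$

**Remark (failure probability).** The dependence on $\delta$ in Theorem 1 is also necessary. Modify the instance so that $s_0$ has multiplicity $b$ and $s_{m-1}$ has the leftover multiplicity. The distance from $x_k$ to the span of the other $b-1$ rows belonging to $s_0$ is distributed as $|\zeta|$ for a standard Gaussian $\zeta$.

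On event 1, success with $t\le D$ implies (10), and hence $z_k^t\le|\zeta|L\le|\zeta|$. For $\delta\le\frac14$, event 1 and the independent event $|\zeta|\le3\delta$ hold together with probability greater than $\delta$. So for large $n$, failure probability $\delta$ requires $t\ge\log(1/3\delta)/(2\sqrt{6\varepsilon})$.
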